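\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\fD}{\mathfrak D}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp smoothing of averages over curves]{An elementary proof of sharp smoothing\\ for averages over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ko, Lee, and Oh proved that convolution with a smooth density on a nondegenerate curve in $\R^d$ maps $L^p$ to $L^p_{1/p}$ when $p>2(d-1)$. We give a short, self-contained proof based on Plancherel's theorem, van der Corput's lemma, and interpolation. It does not use the decoupling theorem of Bourgain, Demeter, and Guth. The same argument gives their maximal estimate and, once that decoupling theorem is admitted, their sharp local smoothing estimate. The curve need only be of class $C^{d+1}$.
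\end{abstract}

\maketitle

\section{Introduction}

Averaging a function over a curve makes it smoother. On $L^2$ the gain is read off from the decay of an oscillatory integral. On $L^p$ it also depends on how the frequencies of slow decay are arranged, and this arrangement becomes more intricate as the dimension grows. The purpose of this paper is to show that the optimal gain can nevertheless be obtained from one simple recursion.

Let $d\ge2$ and $I=[0,1]$. Throughout, a \emph{curve} is a map $\gamma\in C^{d+1}(I;\R^d)$ which is nondegenerate:
\begin{equation}\label{nondeg}
\det(\gamma'(s),\dots,\gamma^{(d)}(s))\ne0,\qquad s\in I.
\end{equation}
For $\psi\in C^1_c((0,1))$ we consider
\[
\cA_tf(x)=\int f(x-t\gamma(s))\psi(s)\,ds.
\]
The three theorems below are the main results of Ko, Lee, and Oh \cite{KLO}, whose arguments assume $\gamma\in C^{2d}$ for the first and $\gamma\in C^{3d+1}$ for the other two. What is new here is the proof. All three are trivial for $p=\infty$, so we take $p<\infty$.

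\subsubsection*{$L^p$ Sobolev regularity}
Our principal concern is the following.

\begin{thm}\label{sobolev}
If $p>2(d-1)$, then $\|\cA_1f\|_{L^p_{1/p}(\R^d)}\le C\|f\|_{L^p(\R^d)}$.
\end{thm}

For $d=3$ this follows from the work of Pramanik and Seeger \cite{PS} combined with that of Bourgain and Demeter \cite{BD}. Beltran, Guo, Hickman, and Seeger \cite{BGHS} proved it for $d=4$ and conjectured the general case. They also showed that the order $1/p$ cannot be raised, and that the estimate fails for $2\le p<2(d-1)$. The proofs in \cite{BGHS,KLO} rely on the decoupling theorem of Bourgain, Demeter, and Guth \cite{BDG}, on its extension to cones \cite{BGHS}, and on a Calder\'on--Zygmund theorem of Pramanik, Rogers, and Seeger \cite{PRS}. We quote none of these results in the proof of Theorem \ref{sobolev}.

\subsubsection*{Local smoothing}
For large $p$, integration in $t$ doubles the gain.

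\begin{thm}\label{local}
Let $\chi\in C_c^\infty((1/2,4))$. If $p\ge4d-2$ and $\alpha<2/p$, then
\[
\|\chi(t)\cA_tf\|_{L^p_\alpha(\R^{d+1})}\le C\|f\|_{L^p(\R^d)}.
\]
\end{thm}

This is the only result for which we need \cite{BDG}, and we need it only for the moment curve itself.

\subsubsection*{Maximal estimate}
Like Theorem \ref{sobolev}, the next result is obtained without \cite{BDG}.

\begin{thm}\label{maximal}
If $p>2(d-1)$, then $\|\sup_{t>0}|\cA_tf|\|_{L^p(\R^d)}\le C\|f\|_{L^p(\R^d)}$.
\end{thm}

The last two theorems have since been improved by considerably deeper methods. Gan, Maldague, and Oh \cite{GMO} found the local smoothing order, up to the endpoint, for every $p\ge 2$. Gan, Oh, and Shin \cite{GOS}, following Oh and Woo \cite{OW}, reached the optimal range $p>d$ for the maximal function. We do not recover these improvements.

\subsubsection*{Our approach}
We keep the basic plan of \cite{KLO}, which builds on \cite{PS}. One inducts on the order $k$ of a large derivative of the phase $s\mapsto\gamma(s)\cdot\xi$, splits off the part where a derivative of lower order is large, and decouples and rescales what remains. In \cite{KLO} this is carried out along a superexponential sequence of scales, with symbol classes adapted to subarcs and with cutoffs built from a zero of $\gamma^{(k-1)}(s)\cdot\xi$. Three changes make these devices unnecessary.

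\noindent$\bullet$ We first arrange that $\gamma^{(k)}(s)\cdot\xi$ is almost constant in both $s$ and $\xi$. This costs a constant once, and the condition is reproduced exactly under rescaling. The phase is then practically a polynomial with a fixed leading coefficient. Consequently, the cutoffs are products of functions of affine forms in $\xi$, and no cone appears. (That a thin piece of a cone is nearly a cylinder is the observation behind the conical decoupling in \cite{BD}.)

\noindent$\bullet$ We always subdivide in one fixed ratio $\delta$, so the parts of lower order can be summed by the triangle inequality. The inductive statement concerns all curves at once and restricts only the Fourier support of $f$. Thus there are no symbols, and rescaling is just a reparametrization.

\noindent$\bullet$ Since $\delta$ is fixed, the recursion closes as soon as a certain decoupling constant beats an elementary bound by a factor $o(1)$. This can be proved directly in about a page (Proposition \ref{weak}).

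\smallskip
\noindent\emph{Organization of the paper.}
Section \ref{sec:loc} contains the induction. The weak decoupling inequality is proved in Section \ref{sec:dec}, Theorem \ref{sobolev} in Section \ref{sec:sob}, and Theorems \ref{local} and \ref{maximal} in Section \ref{sec:ls}.

\section{Estimates with localized frequency}\label{sec:loc}

In this section we prove a frequency localized estimate, Theorem \ref{main}, which covers the fixed time and the space-time problems together.

\medskip
\noindent{\bf Notation.}
The \emph{spectrum} of a function is the support of its Fourier transform. By density, we may work with functions whose Fourier transforms lie in $C_c^\infty$. Implicit constants may always depend on the dimensions and the exponents. The number $\delta\le1$ is dyadic, and $\Sigma_\delta=\delta\mathbb Z\cap[0,1)$. We fix $\beta\in C_c^\infty((-2,2))$ with $\beta=1$ on $[-1,1]$.

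If $m(D)$ is convolution with a finite measure, $\|m\|_*$ denotes the total variation of that measure. This norm is submultiplicative. By Fourier inversion, $\|h\circ\ell\|_*\le\|\check h\|_1$ for $h\in C_c^\infty(\R)$ and every real affine function $\ell$.

\begin{lem}\label{orth}
Let $m_1,\dots,m_N$ satisfy $\|m_\nu\|_*\le b$, and suppose that at most $b$ of them are nonzero at any point. Then, for $2\le r<\infty$,
\begin{align}
\Big(\sum_\nu\|m_\nu(D)f\|_r^r\Big)^{1/r}&\lesssim_b\|f\|_r,\label{o1}\\
\Big\|\sum_\nu m_\nu(D)f_\nu\Big\|_r&\lesssim_bN^{1-2/r}\Big(\sum_\nu\|f_\nu\|_r^r\Big)^{1/r}.\label{o2}
\end{align}
If, in addition, the $m_\nu$ are translates of one function, then
\begin{equation}\label{o3}
\Big\|\sum_\nu m_\nu(D)f_\nu\Big\|_r\lesssim_bN^{1/2-1/r}\Big\|\Big(\sum_\nu|f_\nu|^2\Big)^{1/2}\Big\|_r.
\end{equation}
\end{lem}

\begin{proof}
Interpolate between $r=2$, which is Plancherel's theorem, and $r=\infty$, which is the triangle inequality. For \eqref{o3} with $r=\infty$, note that the kernels have the same modulus and use the Cauchy--Schwarz inequality.
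\end{proof}

\subsection{Decoupling constants}
We identify $z\in\R^n$ with the polynomial
\[
P_z(s)=\frac{s^n}{n!}+\sum_{i=1}^nz_i\frac{s^{n-i}}{(n-i)!}.
\]
The polynomials $(s-\sigma)^n/n!$ form the moment curve $\Gamma(\sigma)=((-\sigma)^i/i!)_{i=1}^n$. Its planks are the sets
\begin{align*}
\theta_\sigma^\delta&=\big\{z:|P_z^{(n-i)}(\sigma)|\le36\delta^i,\ 1\le i\le n\big\}\\
&=\Big\{\Gamma(\sigma)+\sum_{i=1}^nu_i\Gamma^{(i)}(\sigma):|u_i|\le36\delta^i\Big\},
\end{align*}
the two descriptions being equivalent by Taylor's formula at $\sigma$. Let $\fD_{n,p}(\delta)\le\delta^{-1}$ be the least constant such that
\begin{equation}\label{dec}
\Big\|\sum_{\sigma\in\Sigma_\delta}F_\sigma\Big\|_p\le\fD_{n,p}(\delta)\Big(\sum_{\sigma\in\Sigma_\delta}\|F_\sigma\|_p^p\Big)^{1/p}
\end{equation}
whenever $F_\sigma$ has spectrum in $\theta^\delta_\sigma$. If $L$ is an affine map from a Euclidean space onto $\R^n$, then \eqref{dec} also holds for functions with spectra in $L^{-1}(\theta_\sigma^\delta)$. This follows by a change of variables and Fubini's theorem.

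The next proposition is proved in Section \ref{sec:dec}.

\begin{prop}\label{weak}
If $n\ge2$ and $2n<p<\infty$, then $\delta^{1-(n+1)/p}\,\fD_{n,p}(\delta)\to0$ as $\delta\to0$.
\end{prop}

\subsection{The inductive statement}
For a curve $\gamma$ we set
\[
A_\gamma f(x,t)=\int_0^1f(x-t\gamma(s))\,ds,\qquad\phi_\xi(s)=\gamma(s)\cdot\xi.
\]
With $\gamma_\sigma^\delta(s)=\gamma(\sigma+\delta s)$, which is again a curve, we have
\begin{equation}\label{split}
A_\gamma=\delta\sum_{\sigma\in\Sigma_\delta}A_{\gamma_\sigma^\delta}.
\end{equation}
Passing from $\gamma$ to $\gamma_\sigma^\delta$ multiplies the $j$-th derivative of the phase by $\delta^j$.

Fix a Schwartz function $w$ on $\R$ such that $\supp\widehat w\subset[-1,1]$, $w(0)=0$, and $w\ne0$ on $[1/2,4]$. For example, take $w(t)=t\check h(t)$ with $h\ge0$ an even bump function supported in $[-1/4,1/4]$. (Band-limited time cutoffs are a familiar device; see, e.g., \cite{OW,GOS}.) We measure $u(x,t)$ by one of
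\[
\|u\|_{(1)}=\|u(\cdot,1)\|_{L^p(\R^d)},\qquad\|u\|_{(2)}=\|w(t)u\|_{L^p(\R^{d+1})}.
\]
In either case $\|A_\gamma f\|_{(\kappa)}\lesssim\|f\|_p$.

\begin{defn}
Let $1\le k\le d$, $\lambda>0$, and $B\ge1$. A pair $(\gamma,f)$ is of \emph{type} $(k,\lambda,B)$ if, for all $s\in I$ and $\xi\in\supp\widehat f$,
\[
\max_{1\le j\le k}|\phi_\xi^{(j)}(s)|\ge\lambda/B,\qquad\max_{1\le j\le d+1}|\phi_\xi^{(j)}(s)|\le B\lambda.
\]
We call it \emph{$\eta$-frozen} if, moreover, $|\phi_\xi^{(k)}(s)-\lambda|\le\eta\lambda$ for all such $s$ and $\xi$.
\end{defn}

\begin{thm}\label{main}
Let $\kappa\in\{1,2\}$, $2\le p<\infty$, and $0<\alpha\le\kappa/p$. Suppose that
\begin{equation}\label{hyp}
\lim_{\delta\to0}\delta^{1-k\alpha}\,\fD_{n,p}(\delta)=0\qquad\text{whenever $k\le d$ and $n:=k+\kappa-2\ge2$.}
\end{equation}
Then, for $1\le k\le d$ and every pair of type $(k,\lambda,B)$,
\begin{equation}\label{goal}
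\|A_\gamma f\|_{(\kappa)}\le C_B\lambda^{-\alpha}\|f\|_p,
\end{equation}
where $C_B$ is independent of $\gamma$, $f$, and $\lambda$.
\end{thm}

We argue by induction on $k$. Fix $k$, and assume \eqref{goal} for pairs of type $(k-1,\lambda,B)$, for all $\lambda$ and $B$. Nothing is assumed when $k=1$. The induction step reduces to the following.

\begin{prop}\label{frozen}
Under this assumption there is an $\eta\in(0,1/2]$ such that, for every $B$, \eqref{goal} holds for the $\eta$-frozen pairs of type $(k,\lambda,B)$.
\end{prop}

\subsection{Reduction to frozen pairs}
Assuming Proposition \ref{frozen}, we complete the induction. Let $(\gamma,f)$ be of type $(k,\lambda,B)$. Fix $\delta$ with $4B^2\delta\le\eta$, and $\vartheta\in C_c^\infty((-1,1))$ with $\sum_{\nu\in\mathbb Z}\vartheta(\cdot-\nu)=1$. For each $\sigma\in\Sigma_\delta$ we write
\[
f=\sum_{|\nu|\le1/\delta}f_{\sigma,\nu},\qquad f_{\sigma,\nu}=\vartheta\Big(\frac{\gamma^{(k)}(\sigma)\cdot D}{B\lambda\delta}-\nu\Big)f,
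\]
so that $\|f_{\sigma,\nu}\|_p\lesssim\|f\|_p$. By \eqref{split}, it suffices to estimate each of the $O(\delta^{-2})$ terms $A_{\gamma_\sigma^\delta}f_{\sigma,\nu}$. Put $\mu=\nu B\lambda\delta$. Since $|\phi_\xi^{(k+1)}|\le B\lambda$, we have
\[
|\phi_\xi^{(k)}(s)-\mu|\le2B\lambda\delta\le\frac{\eta\lambda}{2B},\qquad s\in[\sigma,\sigma+\delta],\quad\xi\in\supp\widehat{f_{\sigma,\nu}}.
\]

If $|\mu|\le\lambda/(2B)$, then $|\phi_\xi^{(k)}(s)|<\lambda/B$ on this set. So $f_{\sigma,\nu}=0$ when $k=1$, and otherwise $(\gamma_\sigma^\delta,f_{\sigma,\nu})$ is of type $(k-1,\lambda,B\delta^{-k})$. The induction assumption applies.

If $\mu>\lambda/(2B)$, the pair is of type $(k,\mu\delta^k,2B^2\delta^{-k})$ and is $\eta$-frozen, so Proposition \ref{frozen} applies. If $\mu<-\lambda/(2B)$, we argue in the same way with the complex conjugate of $f_{\sigma,\nu}$. This proves \eqref{goal}. \qed

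\subsection{Proof of Proposition \ref{frozen} when $n\le1$}
Here $k\kappa\le2$, and we take $\eta=1/10$. Pick $\xi_0\in\supp\widehat f$. Let $E$ be the set of $\xi$ such that $|\phi_\xi^{(k)}|\le\lambda/5$ and $|\phi_\xi^{(j)}|\le2B\lambda$ on $I$ for $1\le j\le d+1$. By \eqref{nondeg}, $E$ is a symmetric convex body, and $\supp\widehat f\subset\xi_0+E$. The de la Vall\'ee Poussin type multiplier
\[
m=|\tfrac12E|^{-1}\,\mathbf 1_{\xi_0+\frac32E}*\mathbf 1_{\frac12E}
\]
equals $1$ on $\xi_0+E$ and vanishes outside $\xi_0+2E$. The Cauchy--Schwarz inequality and Plancherel's theorem give $\|m\|_*\le3^{d/2}$.

For $\xi\in\xi_0+2E$ we have $\phi_\xi^{(k)}\ge\lambda/2$ and $|\phi_\xi''|\le5B\lambda$ on $I$. Integration by parts ($k=1$) or van der Corput's lemma ($k=2$; see \cite[Ch.~VIII]{Stein}) yields $|\int_0^1e^{-it\phi_\xi(s)}ds|\lesssim_B(|t|\lambda)^{-1/k}$. Hence $g\mapsto A_\gamma m(D)g(\cdot,t)$ has norm $O_B((|t|\lambda)^{-1/k})$ on $L^2$ and $O(1)$ on $L^\infty$. Since $m(D)f=f$, interpolation gives
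\[
\|A_\gamma f(\cdot,t)\|_p\lesssim_B(|t|\lambda)^{-2/(kp)}\|f\|_p.
\]
Now $2/(kp)\ge\alpha$, and $\int|w(t)|^p|t|^{-2/k}dt<\infty$ because $w(0)=0$. So \eqref{goal} follows for $\lambda\ge1$. It is trivial for $\lambda\le1$. \qed

\subsection{Proof of Proposition \ref{frozen} when $n\ge2$}
We take $\eta=\delta^k$, where $\delta\le1/2$ will be chosen independently of $B$. We may assume $B\ge34$. Let $Q(\lambda)\lesssim1$ be the least constant such that $\|A_\gamma f\|_{(\kappa)}\le Q(\lambda)\|f\|_p$ for all $\eta$-frozen pairs of type $(k,\lambda,B)$. We claim that
\begin{equation}\label{rec}
Q(\lambda)\le C_0\,\delta\,\fD_{n,p}(\delta)\,Q(\delta^k\lambda)+C_{B,\delta}\lambda^{-\alpha},\qquad\lambda\ge\delta^{-k},
\end{equation}
with $C_0$ independent of $B$ and $\delta$. Granting this, we use \eqref{hyp} to choose $\delta$ such that $C_0\delta^{1-k\alpha}\fD_{n,p}(\delta)\le1/2$. Then $q(\lambda)=\lambda^\alpha Q(\lambda)$ is bounded for $\lambda\le\delta^{-k}$, and $q(\lambda)\le\frac12q(\delta^k\lambda)+C_{B,\delta}$ for larger $\lambda$. So $q$ is bounded, as desired.

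To prove \eqref{rec}, let $(\gamma,f)$ be such a pair and set
\[
R_\xi(s)=\frac{s^k}{k!}+\frac1\lambda\sum_{j=0}^{k-1}\phi_\xi^{(j)}(0)\frac{s^j}{j!}.
\]
Integrating the inequality $|\lambda^{-1}\phi_\xi^{(k)}-1|\le\delta^k$, we get
\begin{equation}\label{taylor}
|\lambda^{-1}\phi_\xi^{(j)}(s)-R_\xi^{(j)}(s)|\le\delta^k,\qquad0\le j\le k,\quad s\in I,\quad\xi\in\supp\widehat f.
\end{equation}
For $\sigma\in\Sigma_\delta$ we define
\[
m_\sigma(\xi)=\prod_{j=1}^{k-1}\beta\Big(\frac{R_\xi^{(j)}(\sigma)}{6\delta^{k-j}}\Big),\qquad f_\sigma=m_\sigma(D)f.
\]
Since $R_\xi$ is affine in $\xi$, we have $\|m_\sigma\|_*\lesssim1$. Since $R_\xi^{(k-1)}(\sigma)=R_\xi^{(k-1)}(0)+\sigma$, at most $25$ of the $m_\sigma$ are nonzero at any point. Thus \eqref{o1} gives, with an absolute dependence on $d$ and $p$ only,
\begin{equation}\label{sum}
\Big(\sum_\sigma\|f_\sigma\|_p^p\Big)^{1/p}\le C_0\|f\|_p.
\end{equation}
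By \eqref{split},
\begin{equation}\label{two}
A_\gamma f=\delta\sum_\sigma A_{\gamma_\sigma^\delta}(f-f_\sigma)+\delta\sum_\sigma A_{\gamma_\sigma^\delta}f_\sigma.
\end{equation}

\subsubsection*{The part of lower order}
Let $\xi\in\supp\widehat f$, and suppose that at some $s\in[\sigma,\sigma+\delta]$ we have $|\phi_\xi^{(j)}(s)|\le\lambda\delta^{k-j}$ for all $1\le j\le k-1$. By \eqref{taylor}, $|R_\xi^{(j)}(s)|\le2\delta^{k-j}$ for $1\le j\le k$. Taylor's formula then gives $|R_\xi^{(j)}(\sigma)|\le2e\delta^{k-j}$, so $m_\sigma(\xi)=1$. Therefore, on the spectrum of $f-f_\sigma$,
\[
\max_{1\le j\le k-1}\delta^j|\phi_\xi^{(j)}(s)|\ge\lambda\delta^k,\qquad s\in[\sigma,\sigma+\delta].
\]
So $(\gamma_\sigma^\delta,f-f_\sigma)$ is of type $(k-1,\lambda,B\delta^{-k})$. By the induction assumption, the first term in \eqref{two} has norm at most $C_{B,\delta}\lambda^{-\alpha}\|f\|_p$.

\subsubsection*{Rescaling the main part}
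Let $\xi\in\supp\widehat{f_\sigma}$. Then
\begin{equation}\label{plank}
|R_\xi^{(j)}(\sigma)|\le12\delta^{k-j},\qquad1\le j\le k.
\end{equation}
Since $12e+1<34$, Taylor's formula and \eqref{taylor} give
\begin{equation}\label{size}
\delta^j|\phi_\xi^{(j)}(s)|\le34\lambda\delta^k,\qquad1\le j\le k,\quad s\in[\sigma,\sigma+\delta].
\end{equation}
For $j>k$ we have $\delta^j|\phi_\xi^{(j)}|\le B\lambda\delta^k$, and also $|\delta^k\phi_\xi^{(k)}-\delta^k\lambda|\le\eta\delta^k\lambda$. Hence $(\gamma_\sigma^\delta,f_\sigma)$ is an $\eta$-frozen pair of type $(k,\delta^k\lambda,B)$, with the same $\eta$ and $B$. Thus
\begin{equation}\label{piece}
\|A_{\gamma_\sigma^\delta}f_\sigma\|_{(\kappa)}\le Q(\delta^k\lambda)\|f_\sigma\|_p.
\end{equation}

\subsubsection*{Decoupling the main part}
If $\kappa=1$, then $n=k-1$, and we put $L\xi=R_\xi'$, regarded as a point of $\R^n$. By \eqref{plank}, the spectrum of $A_{\gamma_\sigma^\delta}f_\sigma(\cdot,1)$ lies in $L^{-1}(\theta_\sigma^\delta)$.

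If $\kappa=2$, then $n=k$, and we put $L(\xi,\tau)=R_\xi+\tau/\lambda$. The Fourier transform of $wA_{\gamma_\sigma^\delta}f_\sigma$ is
\[
\widehat{f_\sigma}(\xi)\int_0^1\widehat w\big(\tau+\phi_\xi(\sigma+\delta s)\big)\,ds.
\]
On its support, \eqref{size} with $j=1$ gives $|\tau+\phi_\xi(\sigma)|\le1+34\lambda\delta^k\le35\lambda\delta^k$. Hence $|R_\xi(\sigma)+\tau/\lambda|\le36\delta^k$ by \eqref{taylor}. Together with \eqref{plank}, this again places the spectrum in $L^{-1}(\theta_\sigma^\delta)$.

In both cases $L$ is onto by \eqref{nondeg}. By \eqref{dec}, \eqref{piece}, and \eqref{sum}, the second term in \eqref{two} has norm at most $C_0\delta\,\fD_{n,p}(\delta)Q(\delta^k\lambda)\|f\|_p$. This proves \eqref{rec}, and with it Proposition \ref{frozen} and Theorem \ref{main}. \qed

\subsection{Dyadic estimates for $\cA_t$}
Choose smooth functions $\varphi_0$ and $\varphi$, supported in $\{|\xi|\le2\}$ and $\{1/2\le|\xi|\le2\}$ respectively, such that $S_0=\varphi_0(D)$ and $S_l=\varphi(2^{-l}D)$, $l\ge1$, satisfy $\sum_{l\ge0}S_l^2=\mathrm{Id}$. From now on, constants may depend on $\gamma$ and $\psi$.

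\begin{cor}\label{dyadic}
Under the hypotheses of Theorem \ref{main}, $\|\cA_tS_lf\|_{(\kappa)}\lesssim2^{-l\alpha}\|f\|_p$ for $l\ge0$. If $p>2(d-1)$, then
\begin{equation}\label{fixed}
\|\cA_tS_lf\|_{L^p(\R^d)}\lesssim(|t|2^l)^{-1/p}\|f\|_p,\qquad t\ne0,\quad l\ge1.
\end{equation}
\end{cor}

\begin{proof}
The case $l=0$ is trivial. Since $\psi(s)=-\int_s^1\psi'(u)\,du$,
\[
\cA_tf(x)=-\int u\psi'(u)\,A_{\gamma(u\,\cdot)}f(x,t)\,du.
\]
On $\supp\psi'$ the variable $u$ stays away from $0$. So, by \eqref{nondeg}, the pairs $(\gamma(u\,\cdot),S_lf)$ are of type $(d,2^l,B)$ for a fixed $B$, and the first assertion follows.

For \eqref{fixed} take $\kappa=1$ and $\alpha=1/p$. Then \eqref{hyp} is exactly Proposition \ref{weak}, because $n=k-1\le d-1$. Apply Theorem \ref{main} to the pairs $(t\gamma(u\,\cdot),S_lf)$, which are of type $(d,|t|2^l,B)$.
\end{proof}

\section{A weak decoupling inequality}\label{sec:dec}

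In this section we prove Proposition \ref{weak}. It is far weaker than the theorem of \cite{BDG}, and the proof combines three known ideas. They are the broad--narrow dichotomy of Bourgain and Guth \cite{BG}, orthogonality of products in the manner of C\'ordoba and Fefferman (see \cite{GGPRY} for curves), and one step of the high--low method \cite{GSW,GMW}. Another elementary route to non-sharp decoupling, over the $p$-adic numbers, is given in \cite{CHL}.

We write $\fD=\fD_{n,p}$ and $a=1-(n+1)/p>0$. Let $K$ and $M$ be large powers of $2$, and suppose $\rho:=M\delta\le1/K$. Let $F_\sigma$ be as in \eqref{dec}, normalized by $\sum_\sigma\|F_\sigma\|_p^p=1$. We set $F=\sum_\sigma F_\sigma$, and $F_J=\sum_{\sigma\in J}F_\sigma$ for an interval $J$. The letters $J$ and $\omega$ denote half-open dyadic subintervals of $[0,1)$ of lengths $1/K$ and $\rho$, respectively.

\subsection{The narrow part}
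We have the pointwise bound
\begin{equation}\label{bn}
|F|\le4n\max_J|F_J|+2K\max_{J_1,\dots,J_n}\prod_{i=1}^n|F_{J_i}|^{1/n},
\end{equation}
where $J_1,\dots,J_n$ are at distance at least $1/K$ from one another. Indeed, consider the intervals $J$ with $|F_J(x)|\ge|F(x)|/(2K)$. If there are at least $2n-1$ of them, we can select $n$ separated ones. Otherwise we use that their sum has modulus at least $|F(x)|/2$.

For $J=[c,c+1/K)$, the affine map $P\mapsto K^nP(c+\cdot/K)$ takes $\theta_\sigma^\delta$ onto $\theta_{K(\sigma-c)}^{K\delta}$. Hence
\begin{equation}\label{narrow}
\big\|\max_J|F_J|\big\|_p\le\Big(\sum_J\|F_J\|_p^p\Big)^{1/p}\le\fD(K\delta).
\end{equation}

\subsection{The broad part}
Fix separated $J_1,\dots,J_n$. For $s_i,s_i'\in J_i$ we have
\[
\sum_{i=1}^n\big(\Gamma(s_i)-\Gamma(s_i')\big)=V(s-s'),
\]
where the $i$-th column of the matrix $V$ is the mean of $\Gamma'$ between $s_i'$ and $s_i$. So $\det V$ is an average of the Vandermonde determinants $c_n\prod_{i<j}(u_j-u_i)$ with $u_i\in J_i$. These have one sign and modulus $\gtrsim_K1$. It follows that $|V(s-s')|\gtrsim_K|s-s'|$.

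Now expand $\prod_iF_{J_i}$ as the sum of the products $F_{\omega_1}\cdots F_{\omega_n}$, $\omega_i\subset J_i$. There are at most $\rho^{-n}$ of them. Each has spectrum in a ball of radius $O(\rho)$ about $\sum_i\Gamma(s_i)$, where $s_i$ is the left endpoint of $\omega_i$. By the above, these centers are separated by $\gtrsim_K\rho$. We may therefore apply \eqref{o3} to translates of a bump function at scale $\rho$, with $r=p/n$ and $b=O_K(1)$. This gives
\begin{equation}\label{broad}
\Big\|\prod_{i=1}^n|F_{J_i}|^{1/n}\Big\|_p\lesssim_K\rho^{-(1/2-n/p)}\|g\|_{p/2}^{1/2},\qquad g:=\sum_\omega|F_\omega|^2.
\end{equation}

\subsection{The square function}
The gain comes from the fact that the leading term in the following bound does not depend on $M$:
\begin{equation}\label{square}
\|g\|_{p/2}\le401\,\delta^{-(1-2/p)}+C_M\delta^{-(1-4/p)}.
\end{equation}
To prove it, write $g=\sum F_\sigma\overline{F_{\sigma'}}$, summing over the pairs $\sigma,\sigma'$ that lie in a common $\omega$. The pairs with $|\sigma-\sigma'|\le200\delta$ contribute at most $401\sum_\sigma|F_\sigma|^2$ pointwise. By H\"older's inequality, this accounts for the first term.

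Consider one of the remaining pairs, and let $\zeta=z-z'$ with $z\in\theta_\sigma^\delta$ and $z'\in\theta_{\sigma'}^\delta$. The derivatives of $P_z-P_{z'}$ at $\sigma$ of orders $n-1$ and $n-2$ are $\zeta_1$ and $\zeta_2+\sigma\zeta_1$. Expanding $P_{z'}$ at $\sigma'$ and using $|\sigma-\sigma'|\le\rho$, we find
\[
|\zeta_1+\sigma-\sigma'|\le72\delta,\qquad|\zeta_2+\sigma\zeta_1|\le110\rho^2.
\]
So the multiplier
\[
m_{\sigma,\sigma'}(\zeta)=\beta\Big(\frac{\zeta_1+\sigma-\sigma'}{72\delta}\Big)\beta\Big(\frac{\zeta_2+\sigma\zeta_1}{110\rho^2}\Big)
\]
equals $1$ on the spectrum of $F_\sigma\overline{F_{\sigma'}}$. On its support $|\zeta_1|\ge\delta$, and hence $|\sigma+\zeta_2/\zeta_1|\le220M^2\delta$. Thus only $O_M(1)$ of these multipliers are nonzero at any point. There are at most $M/\delta$ pairs, and $\sum\|F_\sigma\overline{F_{\sigma'}}\|_{p/2}^{p/2}\le M$. So \eqref{o2} with $r=p/2$ gives the second term in \eqref{square}.

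\subsection{Proof of Proposition \ref{weak}}
Put $X(\delta)=\delta^a\fD(\delta)$. Combining \eqref{bn}--\eqref{square}, we obtain
\[
X(\delta)\le4nK^{-a}X(K\delta)+C_KM^{-(1/2-n/p)}\big(1+C_M\delta^{1/p}\big),\qquad\delta\le\frac1{KM}.
\]
Fix $K$ such that $4nK^{-a}\le1/2$. Used with any one value of $M$, the inequality shows that $X$ is bounded. It then gives $\limsup_{\delta\to0}X(\delta)\le2C_KM^{-(1/2-n/p)}$ for every $M$. Since $p>2n$, letting $M\to\infty$ completes the proof. \qed

\section{$L^p$ Sobolev regularity}\label{sec:sob}

It remains to add up the dyadic estimates without loss. This could be done by quoting \cite{PRS}. We give a direct argument instead, which borrows from that paper the use of a smaller exponent together with an exceptional set.

Fix $2(d-1)<q<p$ and put $\epsilon=1/q-1/p$. Let $T_l=\cA_1S_l$ and $\Phi_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. By Corollary \ref{dyadic},
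\begin{equation}\label{Tl}
\|T_l\|_{L^q\to L^q}\lesssim2^{-l/q},\qquad\|T_l\|_{L^p\to L^p}\lesssim2^{-l/p},\qquad l\ge0.
\end{equation}

\begin{lem}\label{avg}
For $0\le j\le l$ we have $\|\Phi_j*|T_lh|\|_p\lesssim2^{-l/p}2^{-\epsilon(l-j)}\|h\|_p$.
\end{lem}

\begin{proof}
The sublinear operator $h\mapsto\Phi_j*|T_lh|$ has norm $O(2^{-l/q})$ on $L^q$. By the Marcinkiewicz interpolation theorem, it suffices to show that its norm on $L^\infty$ is $O(2^{-(l-j)/q})$.

Let $|h|\le1$, and let $Q$ be a cube of side $2^{-j}$. Let $E$ be the $2^{-j}$-neighborhood of $Q-\gamma(I)$, so that $|E|\lesssim2^j|Q|$. The decay of the kernel of $S_l$ gives $|T_l(h\mathbf 1_{E^c})|\lesssim2^{-(l-j)}$ on $Q$. By H\"older's inequality and \eqref{Tl},
\[
\frac1{|Q|}\int_Q|T_l(h\mathbf 1_E)|\lesssim2^{-l/q}\Big(\frac{|E|}{|Q|}\Big)^{1/q}\lesssim2^{-(l-j)/q}.
\]
Thus $|T_lh|$ has mean $O(2^{-(l-j)/q})$ on every such cube, and the $L^\infty$ bound follows.
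\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Set $f_l=2^{-l/p}(1-\Delta)^{1/(2p)}S_lf$ and $G_l=2^{l/p}|T_lf_l|$. Then
\[
|(1-\Delta)^{1/(2p)}\cA_1f|\le\sum_lG_l,\qquad\sum_l\|f_l\|_p^p\lesssim\|f\|_p^p,
\]
the latter by \eqref{o1}. Since $T_jf_j$ has spectrum in $\{|\xi|\le2^{j+1}\}$, we have $G_j\lesssim\Phi_j*G_j$, and hence $G_j^{p-1}\lesssim\Phi_j*G_j^{p-1}$. For $j\le l$, Lemma \ref{avg} and \eqref{Tl} now give
\[
\int G_lG_j^{p-1}\lesssim\|\Phi_j*G_l\|_p\|G_j\|_p^{p-1}\lesssim2^{-\epsilon(l-j)}\|f_l\|_p\|f_j\|_p^{p-1}.
\]
Telescoping the $p$-th powers of the partial sums shows that
\[
\Big(\sum_lG_l\Big)^p\le p\sum_lG_l\Big(\sum_{j\le l}G_j\Big)^{p-1}.
\]
We integrate and apply Minkowski's inequality in $L^{p-1}(G_l\,dx)$ to get
\[
\Big\|\sum_lG_l\Big\|_p^p\lesssim\sum_l\|f_l\|_p\Big(\sum_{j\le l}2^{-\frac{\epsilon(l-j)}{p-1}}\|f_j\|_p\Big)^{p-1}\lesssim\sum_l\|f_l\|_p^p.
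\]
The last step uses H\"older's and Young's inequalities for sequences.
\end{proof}

\section{Local smoothing and maximal estimates}\label{sec:ls}

Both remaining theorems come from the case $\kappa=2$ of Theorem \ref{main}. We write $U_lf(x,t)=w(t)\cA_tS_lf(x)$. The spectrum of $U_lf$ lies in a ball of radius $O(2^l)$ about the origin of $\R^{d+1}$.

\subsection{Proof of Theorem \ref{local}}
We use the following theorem of Bourgain, Demeter, and Guth \cite{BDG}. See \cite[Theorem 1.2 and Lemma 3.6]{GLYZ} for this formulation.

\begin{thm}\label{bdg}
Let $p=n(n+1)$, $b\ge1$, and $\epsilon>0$. Suppose that $F_\sigma$ has spectrum in $\{\Gamma(\sigma)+\sum_{i=1}^nu_i\Gamma^{(i)}(\sigma):|u_i|\le b\delta^i\}$ for each $\sigma\in\Sigma_\delta$. Then
\[
\Big\|\sum_\sigma F_\sigma\Big\|_p\le C_{b,\epsilon}\,\delta^{-\epsilon}\Big(\sum_\sigma\|F_\sigma\|_p^2\Big)^{1/2}.
\]
\end{thm}

Let $m_\sigma(z)=\prod_{i=1}^n\beta\big(P_z^{(n-i)}(\sigma)/(36\delta^i)\big)$, and consider $(F_\sigma)\mapsto\sum_\sigma m_\sigma(D)F_\sigma$ as a map from $\ell^p(L^p)$ to $L^p$. Its norm is $O(1)$ for $p=2$ and $O(\delta^{-1})$ for $p=\infty$. For $p=n(n+1)$ it is $O(\delta^{-1/2+1/p-\epsilon})$, by Theorem \ref{bdg} and H\"older's inequality. Interpolation gives
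\[
\fD_{n,p}(\delta)\lesssim_\epsilon\delta^{-\epsilon}\max\big(\delta^{-\frac12+\frac1p},\,\delta^{-1+\frac{n^2+n+2}{2p}}\big)\le\delta^{-1+\frac{2n}p-\epsilon},\qquad p\ge4n-2,
\]
since $n^2+n+2\ge4n$.

Let $p\ge4d-2$ and $0\le\alpha<\alpha'<2/p$. The last estimate shows that \eqref{hyp} holds with $\kappa=2$ and the exponent $\alpha'$. By Corollary \ref{dyadic} and Bernstein's inequality,
\[
\|U_lS_lf\|_{L^p_\alpha(\R^{d+1})}\lesssim2^{l\alpha}\|U_lS_lf\|_p\lesssim2^{-l(\alpha'-\alpha)}\|f\|_p.
\]
We sum in $l$ and multiply by $\chi/w\in C_c^\infty(\R)$, which acts boundedly on $L^p_\alpha(\R^{d+1})$. \qed

\subsection{Proof of Theorem \ref{maximal}}
Choose $2(d-1)<q<p<r$ with $r>2d$. Since $w(0)=0$, \eqref{fixed} gives $\|U_l\|_{L^q\to L^q}\lesssim2^{-l/q}$ for $l\ge1$. Let $\alpha=(1+1/d)/r$. Then $k\alpha\le(k+1)/r$ for $k\le d$, so Proposition \ref{weak} yields \eqref{hyp} for $\kappa=2$ with $r$ in place of $p$. Thus $\|U_l\|_{L^r\to L^r}\lesssim2^{-l\alpha}$. By interpolation, $\|U_l\|_{L^p\to L^p}\lesssim2^{-l(1/p+\epsilon)}$ for some $\epsilon>0$.

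The rest is standard (cf.\ \cite{MSS,PS}). Bernstein's inequality in $t$ gives
\[
\Big\|\sup_{1\le t\le2}|\cA_tS_lf|\Big\|_p\lesssim2^{l/p}\|U_lf\|_p\lesssim2^{-\epsilon l}\|f\|_p.
\]
For $2^j\le t\le2^{j+1}$ we decompose $f=\varphi_0^2(2^jD)f+\sum_{l\ge1}\varphi^2(2^{j-l}D)f$. The contribution of the first term is dominated by the Hardy--Littlewood maximal function of $f$. For each $l\ge1$, dilation and \eqref{o1} give
\begin{align*}
\sum_{j\in\mathbb Z}\Big\|\sup_{2^j\le t\le2^{j+1}}|\cA_t\varphi^2(2^{j-l}D)f|\Big\|_p^p
&\lesssim2^{-\epsilon lp}\sum_{j\in\mathbb Z}\|\varphi(2^{j-l}D)f\|_p^p\\
&\lesssim2^{-\epsilon lp}\|f\|_p^p.
\end{align*}
Taking $p$-th roots and summing in $l$ finishes the proof. \qed

\end{document}
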